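\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title{Coloured quiver mutation via Auslander--Reiten triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buan and Thomas that mutation of tilting objects in a higher cluster category induces mutation of their coloured quivers. The arrows leaving a vertex are read off from a filtration of one object, the middle term of an Auslander--Reiten triangle. Mutation at another vertex does not change this object, and it changes the filtration by a substitution.
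\end{abstract}

\maketitle

\section*{Introduction}

The cluster categories of \cite{bmrrt} model the combinatorics of acyclic cluster algebras \cite{fz}. A basic part of the model is the theorem of Buan, Marsh and Reiten \cite{bmr}: when one summand of a tilting object is exchanged, its Gabriel quiver undergoes Fomin--Zelevinsky mutation. Proofs for more general 2-Calabi--Yau categories are given in \cite{birs,p}.

In an $m$-cluster category each summand of a tilting object gives rise to $m+1$ exchange triangles \cite{iy,w,zz}. Buan and Thomas \cite{bt} recorded their middle terms in a quiver with arrows of $m+1$ colours, and found the rule by which this quiver mutates. Their proof first establishes a symmetry of the quiver by constructing irreducible maps. It then restricts the colours on a triangle of arrows, follows each complement through a mutation, and concludes in four cases. Later, King and Qiu \cite{kq} interpreted coloured quivers as Ext quivers of hearts for Ginzburg dg algebras, and Oppermann \cite{o} gave a mutation rule for dg quivers.

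Our purpose is to prove the theorem of Buan and Thomas, for all $m\geq 1$, from one observation. Let $T_i$ be a summand of a tilting object $T$, and let $E(T_i)$ be the middle term of the Auslander--Reiten triangle starting at $T_i$. Then the middle terms of the exchange triangles for $T_i$ form the smallest filtration of $E(T_i)$ by shifts of objects in $\add T$. The object $E(T_i)$ does not depend on $T$. To mutate at $j\neq i$, it is therefore enough to substitute for $T_j$ in this filtration. The new complements are never computed, no restriction on triangles of arrows is needed, and the symmetry of the quiver becomes a consequence of the mutation rule.

Several of the tools are borrowed. The filtrations, and the view of the exchange triangles as a higher Auslander--Reiten triangle, come from Iyama and Yoshino \cite{iy}. The alternating sum in Lemma \ref{l:cancel} is a form of the higher index of J{\o}rgensen \cite{j}. Lemma \ref{l:subst} extends the octahedral argument by which Dehy and Keller \cite[Section 3]{dk} transform the index when $m=1$; a related substitution is made, one exchange triangle at a time, in \cite[Section 5]{bt}. Monochromaticity is due to Zhou and Zhu \cite{zz}. We reprove it, using degrees and a theorem of Happel and Ringel as in \cite[Section 3]{bt}, but in the derived category, where no cases arise. No result of \cite{bt} or \cite{bmr} is assumed.

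Section 1 lists the facts we quote, and Section 2 states the theorem. In Section 3 we construct the filtration of $E(T_i)$, and in Section 4 we prove monochromaticity. Section 5 contains two lemmas on filtrations, from which the theorem is deduced in Section 6. Section 7 gives an example.

\section{Higher cluster categories}

Let $H$ be the path algebra of a finite acyclic quiver with $n$ vertices over an algebraically closed field $K$. Let $\D$ be the bounded derived category of finite dimensional $H$-modules, and write $D=\Hom_K(-,K)$. The Auslander--Reiten translate $\tau$ of $\D$ satisfies
\begin{equation}\label{ar}
\Hom_\D(X,Y[1])\simeq D\Hom_\D(Y,\tau X).
\end{equation}
An indecomposable object $X$ of $\D$ has the form $M[d]$ for a module $M$, and we put $\deg X=d$. We have $\deg\tau^{-1}X\geq\deg X$. If $X\to Y$ is a non-zero map between indecomposables, then $\deg Y-\deg X\in\{0,1\}$.

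Fix $m\geq1$ and put $G=\tau^{-1}[m]$. The \emph{$m$-cluster category} $\C=\D/G$ has the same objects as $\D$, and
\begin{equation}\label{orbit}
\Hom(X,Y)=\coprod_{r\in\Z}\Hom_\D(X,G^rY).
\end{equation}
Throughout, $\Hom$ and $\End$ without a subscript refer to $\C$. This category is Hom-finite, Krull--Schmidt and triangulated, and $\D\to\C$ is a triangle functor preserving indecomposables \cite{k,bmrrt}. It is $(m+1)$-Calabi--Yau: there is a bifunctorial isomorphism $\Hom(X,Y)\simeq D\Hom(Y,X[m+1])$. A \emph{lift} of an indecomposable of $\C$ is an object of $\D$ which becomes isomorphic to it in $\C$. Up to isomorphism, the lifts form one free $G$-orbit.

A \emph{tilting object} is a sum $T=\amalg_{i=1}^nT_i$ of $n$ non-isomorphic indecomposables such that
\begin{equation}\label{rigid}
\Hom(T,T[c])=0\quad\text{for }1\leq c\leq m.
\end{equation}
A \emph{complement} of $T/T_i$ is an object $X$ for which $T/T_i\amalg X$ is tilting. The following result underlies the definition of the coloured quiver.

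\begin{thm}[\cite{bmrrt,iy,w,zz}]
The object $T/T_i$ has exactly $m+1$ complements $T_i^{(c)}$, indexed by $c\in\Z/(m+1)$, with $T_i^{(0)}=T_i$. They are connected by exchange triangles
$$T_i^{(c)}\longrightarrow B_i^{(c)}\longrightarrow T_i^{(c+1)}\xrightarrow{h_i^{(c)}}T_i^{(c)}[1],$$
in which the first map is a minimal left and the second a minimal right $\add(T/T_i)$-approximation.
\end{thm}

We also use a classical fact about hereditary algebras.

\begin{thm}[{\cite[Lemma 4.1, Corollary 4.2]{hr}}]\label{t:hr}
Let $M$ be an $H$-module with $\Ext^1_H(M,M)=0$. There is no cycle $M_0\to M_1\to\dots\to M_r=M_0$, with $r\geq1$, of non-zero non-isomorphisms between indecomposable summands of $M$. In particular, each of these summands has endomorphism ring $K$.
\end{thm}

\begin{lemma}\label{l:one}
The space $\Hom(T_i^{(c+1)},T_i^{(c)}[1])$ is one-dimensional, with basis $h_i^{(c)}$.
\end{lemma}

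\begin{proof}
We have $h_i^{(c)}\neq0$, since $T_i^{(c)}$ is not a summand of $B_i^{(c)}$. For $m=1$ the dimension is given by \cite[Theorem 7.5]{bmrrt}, which says that $\Ext^1$ between the two members of an exchange pair is one-dimensional. Let $m\geq2$, and let $X$ be a lift of $T_i^{(c)}$. Since $G$ raises degrees by at least two, only $r=0$ contributes to $\End(X)$ in \eqref{orbit}. So $\End(X)=K$ by Theorem \ref{t:hr}. The space in question is a quotient of $\End(X[1])$, because $\Hom(B_i^{(c)},T_i^{(c)}[1])=0$.
\end{proof}

\section{Coloured quiver mutation}

The \emph{coloured quiver} $Q_T$ of a tilting object $T$ has vertices $1,\dots,n$. For $0\leq c\leq m$, the number $q_{ik}^{(c)}$ of arrows of colour $c$ from $i$ to $k$ is the multiplicity of $T_k$ in $B_i^{(c)}$. Superscripts are read modulo $m+1$. Coloured quivers are required in \cite{bt} to have three properties:
\begin{itemize}
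\item[(I)] there are no loops;
\item[(II)] (monochromaticity) for given $i$ and $k$, at most one $q_{ik}^{(c)}$ is non-zero;
\item[(III)] (skew-symmetry) $q_{ik}^{(c)}=q_{ki}^{(m-c)}$.
\end{itemize}
The \emph{mutation} $\mu_j(Q)$ of such a quiver at the vertex $j$ is given by
\begin{equation}\label{rule}
\tilde q_{ik}^{(c)}=
\begin{cases}
q_{ik}^{(c+1)}&\text{if }i=j,\\
q_{ik}^{(c-1)}&\text{if }k=j,\\
\max\bigl\{0,\ q_{ik}^{(c)}-\sum_{t\neq c}q_{ik}^{(t)}+R_{ik}^{(c)}\bigr\}&\text{if }i\neq j\neq k,
\end{cases}
\end{equation}
where
$$R_{ik}^{(c)}=\bigl(q_{ij}^{(c)}-q_{ij}^{(c-1)}\bigr)q_{jk}^{(0)}+q_{ij}^{(m)}\bigl(q_{jk}^{(c)}-q_{jk}^{(c+1)}\bigr).$$
The first two cases are interchanged in the formula displayed in \cite{bt}. This misprint is corrected in \cite[Section 5]{b}, and \eqref{rule} is the version that agrees with the example and the algorithm of \cite{bt}.

\begin{thm}[{Buan--Thomas \cite[Theorem 2.1]{bt}}]\label{t:main}
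For every tilting object $T$ in $\C$, the quiver $Q_T$ has properties {\rm(I)--(III)}. If $T'=T/T_j\amalg T_j^{(1)}$, then $Q_{T'}=\mu_j(Q_T)$.
\end{thm}

Property (I) holds because $B_i^{(c)}$ lies in $\add(T/T_i)$. We prove (II) in Section \ref{s:mono}, and the remaining statements in Section \ref{s:proof}.

\section{Filtrations and Auslander--Reiten triangles}

Write $X*Y$ for the class of objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$, and extend the notation to classes of objects. By the octahedral axiom, $*$ is associative, and the cone of a composition $g\circ f$ lies in $\operatorname{cone}(f)*\operatorname{cone}(g)$.

A \emph{$T$-filtration} of an object $X$ is a sequence $(C_0,\dots,C_m)$ of objects of $\add T$ such that
$$X\in C_m[-m]*\dots*C_1[-1]*C_0.$$
We say that the factor $C_c[-c]$ has \emph{colour} $c$. By \eqref{rigid}, an iterated extension of factors of non-zero colours has no non-zero map to $T$.

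Let $X$ be indecomposable in $\C$. Since $\Hom(X[-m-1],X)\simeq D\End(X)$, the maps $X[-m-1]\to X$ annihilated by the radical of $\End(X)$ form a one-dimensional space. Let $E(X)$ be the cone of a non-zero map in this space. Up to isomorphism it depends only on $X$. It is the middle term of the Auslander--Reiten triangle $X\to E(X)\to X[-m]\to X[1]$.

\begin{proposition}\label{p:ar}
The composition
$$\gamma=h_i^{(0)}[-1]\circ h_i^{(1)}[-2]\circ\dots\circ h_i^{(m)}[-m-1]\colon\ T_i[-m-1]\to T_i$$
is non-zero, and $(B_i^{(0)},\dots,B_i^{(m)})$ is a $T$-filtration of $E(T_i)$.
\end{proposition}

\begin{proof}
The cone of $h_i^{(c)}[-c-1]$ is $B_i^{(c)}[-c]$, so the given sequence is a $T$-filtration of the cone $E$ of $\gamma$. In particular, every map $E\to T_i$ factors through $B_i^{(0)}$. If $\gamma$ were zero, then $T_i$ would be a summand of $E$, and hence of $B_i^{(0)}$. Thus $\gamma\neq0$. By Lemma \ref{l:one}, the map $h_i^{(0)}[-1]$ spans a simple $\End(T_i)$-module. It is therefore annihilated by the radical, and so is $\gamma$. Hence $E\simeq E(T_i)$.
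\end{proof}

\section{Monochromaticity}\label{s:mono}

\begin{proposition}[\cite{zz}]\label{p:mono}
The quiver $Q_T$ has property {\rm(II)}.
\end{proposition}

\begin{proof}
We first lift the exchange triangles to $\D$. By \eqref{orbit} and Lemma \ref{l:one}, the condition $\Hom_\D(X',X[1])\neq0$ gives a bijection between the lifts $X$ of $T_i^{(c)}$ and the lifts $X'$ of $T_i^{(c+1)}$. Starting from one lift of $T_i$, we obtain lifts $X_c$ of $T_i^{(c)}$ and non-split triangles
$$X_c\to Y_c\to X_{c+1}\to X_c[1]\qquad(c\in\Z).$$
By Lemma \ref{l:one}, these become the exchange triangles in $\C$, with the maps $h_i^{(c)}$ multiplied by non-zero scalars. By minimality of the approximations, each indecomposable summand $W$ of $Y_c$ has non-zero maps $X_c\to W\to X_{c+1}$. Also $\deg X_c\leq\deg X_{c+1}$, since $\Hom_\D(X_{c+1},X_c[1])\neq0$.

Proposition \ref{p:ar}, applied to $T/T_i\amalg T_i^{(c)}$, shows that the composition $X_{c+m}\to X_c[m]=\tau GX_c$ of $m$ shifted connecting maps is non-zero. By \eqref{ar} we get $\Hom_\D(GX_c,X_{c+m}[1])\neq0$. Hence $X_{c+m+1}\simeq GX_c$ for all $c$, and so $Y_{c+m+1}\simeq GY_c$.

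Fix a lift $Z$ of $T_k$. If $T_k$ is a summand of $B_i^{(c)}$, then some $G^rZ$ is a summand of $Y_c$, so $Z$ is a summand of $Y_{c-r(m+1)}$. Thus, if (II) fails for $i$ and $k$, then $Z$ is a summand of both $Y_u$ and $Y_v$ for some integers $u<v$. In that case
$$\deg Z\leq\deg X_{u+1}\leq\dots\leq\deg X_v\leq\deg Z,$$
and after a shift we may regard all these objects as modules. For $u<c<v$ the triangle is then a short exact sequence, so $X_c\to Y_c$ is injective.

Put $Z_u=Z$. For $u<c<v$, given an indecomposable summand $Z_{c-1}$ of $Y_{c-1}$, the composition $Z_{c-1}\to X_c\to Y_c$ is non-zero. Choose an indecomposable summand $Z_c$ of $Y_c$ on which it has a non-zero component. This gives a cycle of non-zero maps
$$Z=Z_u\to\dots\to Z_{v-1}\to X_v\to Z,$$
and they are not all isomorphisms, as $X_v\not\simeq Z$. All the modules in the cycle lift summands of the tilting object $T/T_i\amalg T_i^{(v)}$, so their sum has no self-extensions. This contradicts Theorem \ref{t:hr}.
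\end{proof}

\section{Filtrations after mutation}

The first lemma recovers the arrows leaving $i$ from an arbitrary filtration of $E(T_i)$.

\begin{lemma}\label{l:cancel}
Let $(C_c)$ be a $T$-filtration of $E(T_i)$, and let $a_c$ be the multiplicity of $T_k$ in $C_c$. Then
$$q_{ik}^{(c)}\leq a_c\ \text{ for all }c,\qquad\text{and}\qquad\sum_{c=0}^m(-1)^cq_{ik}^{(c)}=\sum_{c=0}^m(-1)^ca_c.$$
\end{lemma}

\begin{proof}
Put $M_0=E(T_i)$, and define triangles $M_c\to A_c\to M_{c+1}\to$ by taking minimal left $\add T$-approximations. The filtration also gives triangles $L_c\to C_c\to L_{c+1}\to$, with $L_0=M_0$ and $L_{m+1}=0$. Here $L_{c+1}[-1]$ lies in $C_m[c-m]*\dots*C_{c+1}[-1]$ for $c<m$. So $\Hom(L_{c+1}[-1],T)=0$, and $L_c\to C_c$ is a left $\add T$-approximation.

Put $V_0=0$, and suppose that $L_c\simeq M_c\amalg V_c$ with $V_c\in\add T$. Then $L_c\to C_c$ is the sum of the minimal approximation $M_c\amalg V_c\to A_c\amalg V_c$ and a map $0\to V_{c+1}$ with $V_{c+1}\in\add T$. Hence $L_{c+1}\simeq M_{c+1}\amalg V_{c+1}$. By induction,
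\begin{equation}\label{pairs}
C_c\simeq A_c\amalg V_c\amalg V_{c+1}\quad(0\leq c\leq m),\qquad V_0=V_{m+1}=0.
\end{equation}
For the filtration of Proposition \ref{p:ar}, all the $V_c$ vanish by (II). So $A_c\simeq B_i^{(c)}$, and both claims follow from \eqref{pairs}.
\end{proof}

The second lemma says that one filtration may be substituted in another.

\begin{lemma}\label{l:subst}
Let $T$ and $T'$ be tilting objects with the common summand $T/T_j$. Let $(C_c)$ be a $T$-filtration of $X$ with $C_e=A_e\amalg T_j^p$ and $C_c=A_c$ for $c\neq e$, where all $A_c$ lie in $\add(T/T_j)$. If $(F_c)$ is a $T'$-filtration of $T_j[-e]$, then $(A_c\amalg F_c^p)$ is a $T'$-filtration of $X$.
\end{lemma}

\begin{proof}
A direct sum is an extension of its two summands in either order. So, with $s=\max\{e,1\}$, the object $X$ lies in
$$A_m[-m]*\dots*A_s[-s]*\bigl(F_m^p[-m]*\dots*F_0^p\bigr)*A_{s-1}[1-s]*\dots*A_0.$$
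In this product no factor of colour $0$ stands to the left of a factor of colour $m$. For $U,V\in\add T'$ and $0\leq b-a<m$, we have $\Hom(V[-b],U[1-a])=0$ by \eqref{rigid}, and therefore
$$U[-a]*V[-b]=\{U[-a]\amalg V[-b]\}\subseteq V[-b]*U[-a].$$
Hence we may sort the factors into decreasing order of colour by interchanging neighbours, and then add up the factors of each colour.
\end{proof}

\section{Proof of the main result}\label{s:proof}

Write $T_j'=T_j^{(1)}$, and let $\tilde q_{ik}^{(c)}$ denote the numbers of arrows in $Q_{T'}$. We must verify \eqref{rule}. The exchange triangles at $j$ are the same for $T$ and $T'$, with the numbering moved by one. This settles the case $i=j$.

Fix $i\neq j$. By (II), all arrows from $i$ to $j$ in $Q_T$ have the same colour $e$. Let $p$ be their number, and take $e=0$ if $p=0$. Let $e'\in\{0,\dots,m\}$ be congruent to $e+1$ modulo $m+1$. The exchange triangles at $j$ give a $T'$-filtration $(F_c)$ of $T_j[-e]$ and a $T$-filtration $(F'_c)$ of $T_j'[-e']$, as follows. If $e<m$, we rotate the first exchange triangle:
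$$T_j[-e]\in T_j'[-e-1]*B_j^{(0)}[-e],\qquad T_j'[-e-1]\in B_j^{(0)}[-e-1]*T_j[-e].$$
If $e=m$, we splice the other $m$ triangles:
\begin{align*}
T_j[-m]&\in B_j^{(m)}[-m]*\dots*B_j^{(1)}[-1]*T_j',\\
T_j'&\in T_j[-m]*B_j^{(m)}[1-m]*\dots*B_j^{(1)}.
\end{align*}

\medskip
\noindent{\bf Arrows from $i$ to $j$.}
Use Lemma \ref{l:subst} to substitute $(F_c)$ in the $T$-filtration of $E(T_i)$ from Proposition \ref{p:ar}. The result is a $T'$-filtration of $E(T_i)$ in which $T_j'$ occurs $p$ times in colour $e'$, and in no other colour. By Lemma \ref{l:cancel} for $T'$, the quiver $Q_{T'}$ has $p$ arrows from $i$ to $j$, all of colour $e'$. This settles the case $k=j$. It also allows us to substitute $(F'_c)$ in the $T'$-filtration of $E(T_i)$ from Proposition \ref{p:ar}, which gives a $T$-filtration of the same object.

\medskip
\noindent{\bf Arrows from $i$ to $k\neq j$.}
By (II), we can choose $d\in\{1,\dots,m\}$ so that $q_{jk}^{(c)}=0$ for $c\notin\{0,d\}$. Put
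$$(u,v,N)=\begin{cases}(e,\ e+1,\ p\,q_{jk}^{(0)})&\text{if }e<m,\\[2pt](d,\ d-1,\ p\,q_{jk}^{(d)})&\text{if }e=m.\end{cases}$$
Then the multiplicity of $T_k$ is $N\delta_{cu}$ in $F_c^p$, and $N\delta_{cv}$ in $(F'_c)^p$. Moreover
$$R_{ik}^{(c)}=N(\delta_{cu}-\delta_{cv}).$$
This is immediate if $e<m$. If $e=m$, it holds because the terms of $R_{ik}^{(c)}$ involving $q_{jk}^{(0)}$ cancel.

Write $x_c=q_{ik}^{(c)}$ and $\tilde x_c=\tilde q_{ik}^{(c)}$. Lemma \ref{l:cancel}, applied to the two substituted filtrations, gives
$$\tilde x_c\leq x_c+N\delta_{cu},\qquad x_c\leq\tilde x_c+N\delta_{cv},\qquad\sum_c(-1)^c\tilde x_c=\sum_c(-1)^cx_c+(-1)^uN.$$
Since $|u-v|=1$, it follows that
\begin{equation}\label{key}
\tilde x_c=x_c\ \text{ for }c\notin\{u,v\},\qquad\tilde x_u-\tilde x_v=x_u-x_v+N.
\end{equation}
By (II), each of $x$ and $\tilde x$ has at most one non-zero entry. If $x_c\neq0$ for some $c\notin\{u,v\}$, then \eqref{key} forces $\tilde x=x$ and $N=0$, in agreement with \eqref{rule}. Otherwise $x$ and $\tilde x$ vanish outside $\{u,v\}$, and \eqref{key} gives
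$$\tilde x_u=\max\{0,\ x_u-x_v+N\},\qquad\tilde x_v=\max\{0,\ x_v-x_u-N\}.$$
This is again \eqref{rule}.

\medskip
\noindent{\bf Symmetry.}
It remains to prove (III), which has not been used. Let $i\neq j$. By Lemma \ref{l:one}, a radical endomorphism of $T_j$ annihilates $h_j^{(0)}[-1]$, and so factors through $T_j\to B_j^{(0)}$. This map is therefore minimal left almost split in $\add T$. Dually, $B_i^{(m)}\to T_i$ is minimal right almost split in $\add T$. Hence
$$q_{ji}^{(0)}=\dim\Irr_{\add T}(T_j,T_i)=q_{ij}^{(m)}$$
for every tilting object. Apply this to $T/T_j\amalg T_j^{(m-c)}$, which is obtained from $T$ by $m-c$ mutations at $j$. By the first two cases of \eqref{rule}, the resulting equality is $q_{ji}^{(m-c)}=q_{ij}^{(c)}$ in $Q_T$. This completes the proof of Theorem \ref{t:main}.\qed

\begin{rem}\rm
The hereditary algebra enters only through the existence of the exchange triangles, Lemma \ref{l:one} and Proposition \ref{p:mono}. So the same proof gives \eqref{rule} for cluster tilting objects $T$ and $T'$ related by a mutation in any Hom-finite Krull--Schmidt $(m+1)$-Calabi--Yau triangulated $K$-category, provided that the exchange triangles of both objects have period $m+1$ and satisfy Lemma \ref{l:one} and (II).
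\end{rem}

\section{Example: type $A_3$}

We run the proof on the example of \cite[Section 2]{bt}. Here $m=2$, the quiver of $H$ is $1\leftarrow2\to3$, and $(T_1,T_2,T_3)=(I_1,I_2,P_3[1])$. The Auslander--Reiten quiver of $\C$ shows that
$$E(T_1)=I_2=T_2,\qquad E(T_3)=P_2[1]\simeq T_2[-2].$$
Thus the only arrow leaving $1$ goes to $2$ and has colour $0$, and the only arrow leaving $3$ goes to $2$ and has colour $2$.

Now mutate at $2$. We have $T_2'=I_3[1]$ and $(B_2^{(0)},B_2^{(1)},B_2^{(2)})=(T_3,0,T_1)$. The two substitutions are
$$E(T_1)\in T_2'[-1]*T_3,\qquad E(T_3)\in T_1[-2]*T_2'.$$
So in $Q_{T'}$ the vertex $1$ has an arrow of colour $0$ to $3$ and one of colour $1$ to $2$. The vertex $3$ has an arrow of colour $0$ to $2$ and one of colour $2$ to $1$. These are the arrows found in \cite{bt}.

\end{document}
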